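\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{latexsym}

\newtheorem{theorem}{\sc Theorem}
\newtheorem{lemma}{\sc Lemma}
\newtheorem{corollary}{\sc Corollary}
\newtheorem{definition}{\sc Definition}
\newenvironment{proof}{\noindent{\sc Proof:}}{\hfill$\Box$\medskip}

\begin{document}

\title{Colouring $P_5$-free graphs one vertex at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ho\`ang, Kami\'nski, Lozin, Sawada and Shu proved that, for every fixed $k$,
a $k$-colouring of a $P_5$-free graph can be found in polynomial time if one
exists, even when the vertices have lists. We give a short proof that relies
on no other theorem. The vertices are ordered by a recursive graph search and
coloured from left to right. At each step, the partial colourings can restrict
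the remaining vertices in only polynomially many ways.
\end{abstract}

\section{Introduction}

A graph is \emph{$k$-colourable} if its vertices can be split into $k$ classes,
none of which contains an edge. Recognizing such graphs is the
$k$-{\sc colourability} problem. It is NP-complete in general \cite{karp}, and
much work has gone into finding hereditary classes on which it is tractable.

Among the most studied are the \emph{$P_t$-free} graphs, those with no induced
path on $t$ vertices. Computing the chromatic number is NP-hard already for
$t=5$ \cite{kral}. Nevertheless, Ho\`ang, Kami\'nski, Lozin, Sawada and Shu
\cite{HKLSS} solved $k$-{\sc colourability} of $P_5$-free graphs, together with
its list version, in polynomial time for every fixed $k$. Table~\ref{table}
places their theorem among the results for longer paths
\cite{bonomo,CSZ,huang}. A recent preprint \cite{list3} gives a polynomial
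algorithm for $k=3$ and every fixed $t$.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$k\backslash t$ & $\le 5$ & 6 & 7 & $\ge 8$\\
\hline
3       & P       & P      & P      & see \cite{list3}\\
4       & {\bf P} & P      & $NP_c$ & $NP_c$\\
$\ge 5$ & {\bf P} & $NP_c$ & $NP_c$ & $NP_c$\\
\hline
\end{tabular}
\caption{The complexity of $k$-{\sc colourability} on $P_t$-free graphs}
\label{table}
\end{center}
\end{table}

The original proof starts from the theorem of Bacs\'o and Tuza \cite{bacso},
which supplies a dominating clique or $P_3$. It divides the graph into
boundedly many parts, branches until the lists of different parts no longer
interact, and recurses on each part. Couturier et al.\ \cite{CGKP} extended
this method to $(P_5+sP_1)$-free graphs, and Lokshtanov et al.\ \cite{LRSSZ}
use a streamlined form of it for a more general problem. Chudnovsky et al.\
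\cite{CKPRS} branch around a different structure: at most three vertices whose
closed neighbourhood meets every maximal clique. The shortest earlier
derivation that we know, and the closest to ours, is due to Brettell, Horsfield
and Paulusma \cite{BHP} (see also \cite{BHMP}). They bound the mim-width by
induction on the clique number, using the Bacs\'o--Tuza theorem, Ramsey's
theorem and a lemma for gluing branch decompositions. They then invoke the
algorithm of Bui-Xuan, Telle and Vatshelle \cite{BTV}, with a further reduction
to handle lists.

In this paper we show that neither a small dominating structure nor any
branching on lists is needed. Grow a connected set one vertex at a time. Its
closed neighbourhood is \emph{always} attached to the rest of the graph in a
simple way, however large the set becomes, and each step adds a piece of
smaller clique number. Ordering these pieces recursively gives a vertex order
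along which exhaustive search, with duplicates discarded, takes polynomial
time. The correctness of the algorithm does not depend on the absence of $P_5$,
which enters only the running time, through one short lemma.

The ordering and its analysis (Lemma~\ref{lem:order}) are, as far as we know,
new. The other ingredients have precedents, and we prove them all in full.
Grouping vertices by their first neighbour in a sequence comes from
\cite{HKLSS}, and peeling off neighbourhoods along a connected set recalls the
path argument of Gy\'arf\'as \cite{gyarfas}. When its connected set is a single
vertex, Lemma~\ref{lem:connected} is essentially a claim in
\cite[Section~3]{LRSSZ}, with forerunners in \cite{HKLSS,CKPRS}. Our ``width''
is the upper induced matching number of Bergougnoux, Korhonen and Razgon
\cite{BKR}, and Lemma~\ref{lem:count} is their counting argument. Merging
partial solutions with the same outside neighbourhoods is the idea behind
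\cite{BTV}.

Section~\ref{sec:defs} fixes the terminology. Section~\ref{sec:algo} contains
the algorithm and the whole proof. Section~\ref{sec:summary} notes two
by-products and two questions.

\section{Background and Definitions}\label{sec:defs}

Throughout, $G=(V,E)$ is a finite simple graph on $n$ vertices, and $G(A)$ is
its subgraph induced by $A\subseteq V$. A set is \emph{stable} if its vertices
are pairwise non-adjacent. We write $N(A)$ for the set of vertices that have a
neighbour in $A$, and $N[A]=A\cup N(A)$. The \emph{prefixes} of an ordering
$u_1,\ldots,u_n$ of $V$ are the sets $U_i=\{u_1,\ldots,u_i\}$ for
$0\le i\le n$.

\begin{definition}
In the \emph{restricted $k$-list colouring problem}, each vertex $v$ of $G$
comes with a list $l(v)\subseteq\{1,\ldots,k\}$. The task is to find a
\emph{list colouring}, that is, to give each vertex a colour from its list so
that adjacent vertices get different colours, or to report that there is none.
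\end{definition}

\begin{definition}
Let $c$ be a list colouring of $G(U)$ with colour classes $X_1,\ldots,X_k$. The
\emph{trace} of $c$ is the tuple
$\bigl(N(X_1)\setminus U,\ \ldots,\ N(X_k)\setminus U\bigr)$.
\end{definition}

Thus the trace records which uncoloured vertices have lost which colours. We
shall bound the number of traces by means of the following notion.

\begin{definition}
For $A\subseteq V$, an \emph{$A$-comb} is a set of edges
$x_1y_1,\ldots,x_py_p$, with every $x_i\in A$ and every $y_i\notin A$, such that
$x_i$ is adjacent to neither $x_j$ nor $y_j$ whenever $i\ne j$. The
\emph{width} of $A$ is the largest number of edges in an $A$-comb.
\end{definition}

The $2p$ vertices of a comb are necessarily distinct. Edges among
$y_1,\ldots,y_p$ are allowed.

\section{The Algorithm}\label{sec:algo}

Fix $k\ge1$, and let $G$ be a $P_5$-free graph with lists. The plan is to order
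$V$ so that all prefixes have small width, and then to colour in that order,
remembering one colouring for each trace.

\medskip
\noindent\underline{\textsf{Algorithm}}
\begin{enumerate}
\item If $G$ has a clique on $k+1$ vertices, report that there is no list
colouring and stop.

\item Compute an ordering $u_1,\ldots,u_n$ of $V$ by \textsf{Procedure Order}
below.

\item Let $T_0$ consist of the empty colouring. For $i=1,\ldots,n$, extend each
member of $T_{i-1}$ to a list colouring of $G(U_i)$ in every possible way, and
form $T_i$ by keeping one extension for each trace that arises. Return a member
of $T_n$, or report that there is no list colouring if $T_n$ is empty.
\end{enumerate}

The next two subsections treat Steps 2 and 3 in turn.

\subsection{Ordering the Vertices}

The following lemma is our only use of the forbidden path.

\begin{lemma}\label{lem:connected}
If $G$ is $P_5$-free and $G(S)$ is connected, then $N[S]$ has width at most $2$.
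\end{lemma}

\begin{proof}
Suppose that $x_1y_1,x_2y_2,x_3y_3$ is an $N[S]$-comb. No $y_i$ has a neighbour
in $S$, so each $x_i$ lies outside $S$ and therefore has a neighbour in $S$.
Let $Q$ be a shortest path from $x_1$ to $x_2$ with its interior in $S$. Then
$Q$ is induced and has at least three vertices, and the only edges between $Q$
and $\{y_1,y_2,y_3\}$ are $x_1y_1$ and $x_2y_2$. Since $y_1,Q,y_2$ cannot be an
induced path, $y_1$ is adjacent to $y_2$. By symmetry, $y_1$ is adjacent to
$y_3$. But now $y_3,y_1,Q$ is an induced path on at least five vertices, a
contradiction.
\end{proof}

\noindent\underline{\textsf{Procedure Order}}
\begin{enumerate}
\item If $G$ has no edges, output its vertices in any order.

\item Otherwise, if $G$ is disconnected, output its components one after
another, each ordered recursively.

\item Otherwise, use any graph search to number the vertices $v_1,\ldots,v_n$
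so that each vertex except $v_1$ has an earlier neighbour. Put $A_0=\{v_1\}$
and, for $1\le i\le n$,
\[
A_i=N[\{v_1,\ldots,v_i\}],\qquad B_i=A_i\setminus A_{i-1}.
\]
Output $v_1$, followed by the non-empty sets among $B_1,\ldots,B_n$ in this
order, each $G(B_i)$ being ordered recursively.
\end{enumerate}

In the last case $A_n=V$, so each vertex is output exactly once. Moreover
$v_i\in A_{i-1}$, so $v_i$ lies outside $B_i$ and is adjacent to every vertex of
$B_i$.

\begin{lemma}\label{lem:order}
If $G$ is $P_5$-free and has no clique on $k+1$ vertices, then every prefix $U$
of the ordering produced by \textsf{Procedure Order} has width at most
$4(k-1)$.
\end{lemma}

\begin{proof}
We use induction on $n$, for all $k\ge1$ at once. We may assume that $U$ is
non-empty and that $G$ has an edge, so $k\ge2$. If $G$ is disconnected, then at
most one component meets both $U$ and $V\setminus U$. This component contains
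every $U$-comb, and we apply induction to it.

Now let $G$ be connected, and choose $i\ge1$ with
$A_{i-1}\subseteq U\subseteq A_i$. Each edge $xy$ of a $U$-comb, where $x\in U$
and $y\notin U$, is of at least one of three types.
\begin{itemize}
\item $x\in A_{i-1}$. These edges form an $A_{i-1}$-comb. There are at most two
of them, by Lemma~\ref{lem:connected} (or because $|A_0|=1$).

\item $y\notin A_i$. These edges form an $A_i$-comb. There are at most two of
them, by Lemma~\ref{lem:connected}.

\item $x,y\in B_i$. These edges form a $(U\cap B_i)$-comb in $G(B_i)$, and
$U\cap B_i$ is a prefix of the ordering of $G(B_i)$. As $v_i$ is adjacent to
all of $B_i$, this graph has no clique on $k$ vertices. By induction there are
at most $4(k-2)$ such edges.
\end{itemize}
Hence the comb has at most $2+2+4(k-2)=4(k-1)$ edges.
\end{proof}

\subsection{Colouring Along the Order}

It remains to see that the sets $T_i$ are small, and that nothing is lost by
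discarding colourings.

\begin{lemma}\label{lem:count}
If $U$ has width at most $w$, then the list colourings of $G(U)$ have at most
$(n+1)^{kw}$ different traces.
\end{lemma}

\begin{proof}
Let $X\subseteq U$ be stable, and take a minimal $X'\subseteq X$ with
$N(X')\setminus U=N(X)\setminus U$. By minimality, each $x\in X'$ has a
neighbour $y_x\notin U$ that is adjacent to no other vertex of $X'$. The edges
$xy_x$ form a $U$-comb, so $|X'|\le w$. Thus each of the $k$ entries of a trace
is determined by a set of at most $w$ vertices, and there are at most $(n+1)^w$
such sets.
\end{proof}

\begin{lemma}\label{lem:correct}
Every list colouring of $G(U_i)$ has the same trace as some member of $T_i$.
\end{lemma}

\begin{proof}
This is clear for $i=0$. A list colouring of $G(U_{i-1})$ with trace
$(Y_1,\ldots,Y_k)$ can be extended by giving colour $j$ to $u_i$ exactly when
$j\in l(u_i)$ and $u_i\notin Y_j$. The new trace is obtained by adding the
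neighbours of $u_i$ to $Y_j$ and then deleting $U_i$ from every entry. So both
the permitted colours and the resulting traces depend only on the old trace.

Given a list colouring $c$ of $G(U_i)$, take by induction a member of $T_{i-1}$
with the same trace as the restriction of $c$ to $U_{i-1}$. It can be extended
by giving $u_i$ the colour $c(u_i)$, and the extension has the trace of $c$.
Step 3 keeps a colouring with this trace.
\end{proof}

{\bf Analysis.} A rejection in Step 1 is clearly correct. Every member of $T_n$
is a list colouring of $G$, and by Lemma~\ref{lem:correct} the set $T_n$ is
non-empty whenever such a colouring exists. So the algorithm is correct.

Step 1 takes $O(n^{k+1})$ time by brute force. Step 2 takes $O(n^3)$ time, since
the recursion has depth at most $n$ and the calls at any one depth work on
disjoint vertex sets. By Lemmas~\ref{lem:order} and~\ref{lem:count},
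\[
|T_i|\le (n+1)^{4k(k-1)}\qquad\mbox{for every } i.
\]
Each of the $n$ rounds of Step 3 creates at most $k|T_{i-1}|$ extensions.
Storing traces as strings of $kn$ bits and removing duplicates by radix sort, we
spend $O(n)$ time on each extension. Step 3 therefore takes
$O(n^{4k(k-1)+2})$ time, and we have proved the theorem of \cite{HKLSS}.

\begin{theorem}\label{thm:main}
For every fixed $k\ge1$, there is an algorithm that solves the restricted
$k$-list colouring problem on $n$-vertex $P_5$-free graphs in $O(n^{4k^2})$
time.
\end{theorem}

Taking every list to be $\{1,\ldots,k\}$ gives the following.

\begin{corollary}
For every fixed $k$, one can decide in polynomial time whether a $P_5$-free
graph is $k$-colourable, and find a $k$-colouring if it is.
\end{corollary}

\section{Summary}\label{sec:summary}

A $P_5$-free graph of bounded clique number has an easily computed vertex order
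whose prefixes have bounded width, and Theorem~\ref{thm:main} follows by
colouring along this order. Two variations need almost no extra work.

First, if we store with each trace the number of colourings that have it,
adding these numbers when traces coincide, then Step 3 \emph{counts} the list
colourings in polynomial time.

Second, the same algorithm recovers the extension in \cite{CGKP} to graphs with
no induced $P_5+sP_1$ (a $P_5$ together with $s$ isolated vertices). Let $R$ be
the Ramsey number $R(k+1,s+2)$. As in \cite{BHP}, after Step 1 any $N[S]$-comb
with $R$ edges has $s+2$ pairwise non-adjacent outer ends, say
$y_1,\ldots,y_{s+2}$. In the proof of Lemma~\ref{lem:connected}, five
consecutive vertices of $y_1,Q,y_2$ together with $y_3,\ldots,y_{s+2}$ would
then induce $P_5+sP_1$. So Lemma~\ref{lem:connected} holds with $R$ in place of
$2$, and Lemma~\ref{lem:order} with $2R$ in place of $4$.

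We have aimed at simplicity and make no claim to the best exponent. We end with
two questions.
\begin{itemize}
\item Can a variant of this method achieve an exponent linear in $k$?
Rz\k{a}\.zewski \cite{rz} showed that time $f(k)\,n^{o(k)}$ is impossible under
the Exponential Time Hypothesis.
\item Can \textsf{Procedure Order} be replaced by a single standard search, such
as lexicographic breadth-first search, with an equally short analysis?
\end{itemize}

\end{document}
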